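\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\title{\vspace{-1.5cm} Maximin Statistical Contracts: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a regulator (the \textit{principal}) rewards a firm (the \textit{agent}) according to the outcome of a costly trial, and that only the firm knows whether its product works. Bates, Jordan, Sklar and Soloff showed that a menu of rewards has the best worst-case utility for the regulator exactly when no firm with an ineffective product can expect to profit from it. Their proof treats the two implications separately, and obtains the converse from an auxiliary limit result about mixed populations of firms. We derive both implications from a single chain of three inequalities. The argument needs no auxiliary result, mixture or limit, and it uses only the sign of the regulator's utility. It applies unchanged to contracts with several rounds.
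\end{abstract}

\section{Introduction}
\label{sec:intro}

A standard of evidence determines which trials succeed, and so it also determines which trials are run. If approval is valuable enough, a firm will pay to test a product that it knows to be useless, hoping for a false positive. A regulator who does not know how common such firms are may reasonably judge a protocol by its performance against the least favorable population.

\citet{bates2022} model this situation with a principal who offers a menu of data-dependent profit licenses and an agent who selects one or walks away. They call a menu \emph{incentive-aligned} if agents with ineffective products, the \emph{null} agents, cannot expect to profit from it. Their main theorem states that these are precisely the maximin optimal menus.

In this note we shorten the proof of that theorem to one comparison. For any menu $\F$ and any incentive-aligned menu $\A$, the principal's utility satisfies
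\[
\text{worst case under } \F
\;\le\; \text{utility of } \F \text{ against one null agent}
\;\le\; 0
\;\le\; \text{worst case under } \A .
\]
This shows that $\A$ is optimal. If the null agent accepts $\F$, the middle inequality is strict, which shows that $\F$ is not. Section~\ref{sec:main} gives the precise statements, and Appendix~\ref{sec:proofs} gives the proofs.

\subsection{One null agent suffices: a simple example}

Let a trial cost \$20 million. An ineffective drug passes it with probability $0.025$, and an effective drug with probability $0.9$. The regulator gains one unit for approving an effective drug and loses one unit for approving an ineffective one. Write $\pi_0$ for the fraction of drugs that are ineffective.
\begin{itemize}
\item \textbf{Case 1: approval is worth \$400 million.} A null firm expects to recover only \$10 million, so it stays out. The regulator's utility is $0.9(1-\pi_0)$.
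\item \textbf{Case 2: approval is worth \$2 billion.} A null firm expects to recover \$50 million, so it enters. The regulator's utility is $0.9(1-\pi_0)-0.025\,\pi_0$.
\end{itemize}
Both protocols can be judged at $\pi_0=1$, where no protocol earns more than zero. The first never earns less than zero, so it is maximin optimal. The second earns $-0.025$ there, so it is not.

\subsection{Related work}
\label{sec:related}

The closest work is \citet{bates2022}, whose Theorem~1 is our subject. Theirs is the only earlier proof of this theorem that we know. For sufficiency, they bound the maximin value by zero with a population of null agents, and note that incentive-aligned menus have nonnegative utility. For necessity, they invoke their Proposition~2. Its proof shows that a participating null agent harms the principal, mixes that agent with a nonnull one, controls the nonnull contribution by an upper bound on the utility, and lets the null fraction tend to one. The sign observations that we use therefore all appear in their paper. Our simplification is to recognize necessity as the strict case of the inequality that proves sufficiency. This removes the proposition, the second agent, the upper bound and the limit.

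The underlying ideas are older. \citet{tetenov2014,tetenov2016} justifies testing at a level equal to the ratio of trial cost to approval benefit by a minimax criterion, the point being that this level deters proponents of bad innovations. \citet[Proposition~3.2 and Appendix~D.2]{viviano2026} characterize maximin protocols for multiple testing. They minimize over individual parameters, derive an equivalent condition at a worst-case parameter, and then argue by cases. In particular, the idea of judging a protocol at a single bad type is not ours. Certifying optimality with a least favorable distribution is classical \citep{wald1950}.

Later work extends the model in several directions. \citet{shi2024} give a maximin guarantee for threshold tests with risk-sensitive agents. Deterrence of null agents is studied for adaptive experiments by \citet{chugg2026a}, for competing agents by \citet{chugg2026b}, and together with truthful reporting by \citet{ramdas2026}. For background on $e$-values, see \citet{shafer2021} and \citet{vovk2021}. Our proofs do not invoke any result from the works cited here.

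\section{Maximin statistical contracts}
\label{sec:main}

\subsection{Setting}

We work in the model of \citet[Section~2]{bates2022}. The type space $\Theta$ is divided into a nonempty null set $\Theta_0$ and a nonnull set $\Theta_1$. A trial costs $C>0$, and for an agent of type $\theta$ it yields evidence $Z\sim P_\theta$. A \emph{license function} is a nonnegative measurable function of $Z$ with finite mean under every $P_\theta$. A \emph{menu} is a subset $\F$ of a fixed class $\bar{\F}$ of license functions. As in the original model, $\max_{f\in\F}\E_\theta[f(Z)]$ is assumed to be attained for every type and every nonempty menu.

\begin{center}
\fbox{
\begin{minipage}{6in}
\vspace{.5em}
\textbf{Response of type $\theta$ to a menu $\F$.}
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item If $\E_\theta[f(Z)]\le C$ for every $f\in\F$, the agent opts out. We set $I=0$ and $L=0$.
\item Otherwise the agent opts in, pays $C$, and selects any $f\in\F$ that maximizes $\E_\theta[f(Z)]$. We set $I=1$ and $L=f(Z)$, so that $\E_\theta[L]>C$.
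\end{enumerate}
\vspace{.3em}
\end{minipage}}
\end{center}

The principal's payoff is $u(\theta,L)\cdot I$, where
\begin{equation}
\label{eq:signs}
\begin{aligned}
u(\theta,\ell)&\ge 0 &&\text{for } \theta\in\Theta_1,\\
u(\theta,\ell)&\le 0 &&\text{for } \theta\in\Theta_0, \text{ with strict inequality when } \ell>0 .
\end{aligned}
\end{equation}
The original model also takes $u$ to be bounded above and monotone in $\ell$. The bound ensures that the expectations below exist, with $-\infty$ allowed, but neither condition enters the proof of the main theorem. As in that model, payoffs are taken to be measurable.

\subsection{Incentive-aligned menus}

\begin{definition}[Incentive alignment; \citealp{bates2022}]
\label{def:aligned}
We call $\F$ \emph{incentive-aligned} when $\E_{\theta_0}[f(Z)]\le C$ for every $f\in\F$ and every $\theta_0\in\Theta_0$.
\end{definition}

By the first step of the agent's response, this says exactly that \emph{no null type opts in}. The empty menu is one example. The definition also has a statistical reading. An \emph{$e$-value} is a nonnegative statistic whose mean is at most one under every null type, so a menu is incentive-aligned when each of its members is $C$ times an $e$-value.

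\subsection{Optimality of incentive-aligned menus}

\subsubsection{The principal's objective}

For a distribution $Q$ on $\Theta$, define the principal's expected utility and its worst case by
\[
U(\F,Q)=\E_{\theta\sim Q}\big[\E_\theta[u(\theta,L)\cdot I]\big],
\qquad
V(\F)=\inf_Q U(\F,Q).
\]
A menu $\F$ is \emph{maximin optimal} if $V(\F)\ge V(\F')$ for every menu $\F'$. The original definition is written with a minimum over $Q$. The infimum agrees with it whenever that minimum exists.

\subsubsection{The maximin theorem}

\begin{theorem}[\citealp{bates2022}, Theorem~1]
\label{thm:maximin}
The maximin optimal menus are exactly the incentive-aligned menus.
\end{theorem}

The proof is the comparison displayed in Section~\ref{sec:intro}. Intuitively, nature can always confront the principal with a null agent, and the best that can then happen is that the agent declines. The null set may be composite, menus may be infinite, and the agent may choose among best responses in any way.

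\begin{remark}[Conventions]
We have made explicit three conventions on which the original proof also relies: a null type exists, an incentive-aligned menu is available, and indifferent agents opt out. The theorem needs each of them, as constant licenses show. With no null types and $u\equiv 1$, the empty menu is incentive-aligned but worse than $\{2C\}$. If $\{2C\}$ were the only permitted menu, it would be maximin optimal without being incentive-aligned. If indifferent null agents opted in, the incentive-aligned menu $\{C\}$ would be worse than the empty menu. One may exclude the empty menu as long as another incentive-aligned menu, such as $\{0\}$, remains.
\end{remark}

\subsubsection{Choosing among maximin menus}

\citet{bates2022} accompany the theorem with a rule for choosing among its many optimal menus. We include it for completeness. The short argument is theirs, written here with the entry decision kept explicit.

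\begin{theorem}[\citealp{bates2022}, Theorem~2]
\label{thm:linear}
Suppose that $u(\theta,\ell)=a(\theta)+b(\theta)\ell$ with $a(\theta),b(\theta)\ge0$ for $\theta\in\Theta_1$. If $\F'\subset\F$ are incentive-aligned menus, then $U(\F',Q)\le U(\F,Q)$ for every $Q$. In particular, the menu of all $f\in\bar{\F}$ such that $f/C$ is an $e$-value is optimal among incentive-aligned menus, for every $Q$.
\end{theorem}

No upper bound on $u$ is imposed here. Payoffs under incentive-aligned menus are nonnegative, so both expectations exist in $[0,\infty]$.

\subsection{Multiple rounds}

In the multi-round contract of \citet[Appendix~B]{bates2022}, the principal offers menus $\F=(\F_1,\dots,\F_T)$. The agent starts with a license of zero. In each round it may withdraw from the license, and it may pay for a further trial whose outcome updates the license through a function from that round's menu.

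The update rule is immaterial for us. Each type and strategy determine total receipts $L\ge 0$, meaning the final license plus all withdrawals, and a bounded total cost $K\ge0$. If some strategy has $\E_\theta[L-K]>0$, the agent opts in ($I=1$) and follows a strategy maximizing this quantity, which is assumed to exist. Otherwise it opts out ($I=0$). The contract is incentive-aligned if $\E_{\theta_0}[L-K]\le 0$ for every null type and every strategy. We define $U$, $V$ and maximin optimality as before.

\begin{theorem}[\citealp{bates2022}, Theorem~3]
\label{thm:multi}
The maximin optimal multi-round contracts are exactly the incentive-aligned ones.
\end{theorem}

\section{Discussion}

The maximin characterization follows from the signs in~\eqref{eq:signs} and the fact that an agent enters only when it expects to be paid. We close with two consequences of the proof and a comment on its scope.

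\paragraph{Unbounded and nonmonotone utilities.}
The proof of Theorem~\ref{thm:maximin} remains valid if the infimum defining $V$ runs over any class of distributions containing the point masses at null types. Hence the theorem holds for every $u$ satisfying~\eqref{eq:signs}, with $Q$ ranging over the distributions for which $U(\F,Q)$ is defined. This includes the utilities of Theorem~\ref{thm:linear}, which are unbounded on $[0,\infty)$ whenever $b(\theta)>0$.

\paragraph{Populations with many nulls.}
The limit result used in the original proof can be recovered afterwards. Suppose that $u\le a_1$ for a constant $a_1\ge0$ and that $\F$ is not incentive-aligned. Our proof gives a null type $\theta_0$ whose point mass $\delta_{\theta_0}$ satisfies $h:=-U(\F,\delta_{\theta_0})\in(0,\infty]$. For every $Q$ and every $\pi_0\in(0,1)$,
\[
U\big(\F,\ \pi_0\delta_{\theta_0}+(1-\pi_0)Q\big)\le -\pi_0h+(1-\pi_0)a_1 ,
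\]
and the right side tends to $-h<0$ as $\pi_0\to1$. Together with the nonnegativity of $U$ for incentive-aligned menus, this is Proposition~2 of \citet{bates2022}.

\paragraph{Limitations.}
The original proof is already short and elementary, so the saving is modest in absolute terms. It comes from removing steps and merging the two implications. We claim no new technique, and the three theorems are due to \citet{bates2022}.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:maximin}]
Let $\A$ be any incentive-aligned menu (the empty menu is one), $\F$ any menu, and $\theta_0$ any null type. Then
\begin{equation}
\label{eq:chain}
V(\F)\;\le\;\E_{\theta_0}[u(\theta_0,L)\cdot I]\;\le\;0\;\le\;V(\A),
\end{equation}
where $(I,L)$ is the response of $\theta_0$ to $\F$. The first inequality takes $Q=\delta_{\theta_0}$. The second holds because $u(\theta_0,\cdot)\le0$, and the third because only nonnull types, for which $u\ge0$, opt in to $\A$. So $\A$ is maximin optimal.

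If $\F$ is not incentive-aligned, choose $\theta_0$ to be a null type that opts in. Then $\E_{\theta_0}[L]>C>0$, so with positive probability $L>0$ and hence $u(\theta_0,L)<0$. The second inequality in~\eqref{eq:chain} is therefore strict, and $\F$ is not maximin optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Null types decline both menus and contribute zero. For a nonnull type $\theta$, let $m$ be its largest expected license on the menu offered, with $m=0$ for the empty menu. Its contribution is $(a(\theta)+b(\theta)m)\,\mathbf{1}\{m>C\}$. This is nondecreasing in $m$, and $m$ cannot decrease when $\F'$ is enlarged to $\F$. Integrating over $Q$ gives the inequality. The last claim follows because, by Definition~\ref{def:aligned}, the menu named there is incentive-aligned and contains every other such menu.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
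Incentive alignment again means that no null type opts in. The contract whose menus are all empty is incentive-aligned, since it forces $L=K=0$. An agent who opts in has $\E_\theta[L]>\E_\theta[K]\ge0$. With this in place of $\E_\theta[L]>C>0$, the proof of Theorem~\ref{thm:maximin} applies word for word.
\end{proof}

\end{document}
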